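# One Lax pair for the whole coalescence diagram of the Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohyama and Okumura showed that coalescence from four regular singular points produces ten types of isomonodromic deformation and eight types of Painlevé equation. We give a short, self-contained proof. One 2×2 Lax pair covers all ten types, and one trace identity proves its compatibility. Its time dependence is governed by a *linear* differential equation for a quartic polynomial. All fourteen degenerations then follow from the holomorphic dependence of that linear equation on parameters.

## 1. Introduction

### The theorem

Suppose the coefficients of $u''+P_1u'+P_2u=0$, written in a local coordinate, have poles of orders $n_1,n_2$ at a singular point. The *order* of that point is $\max(1,n_1,n_2/2)$, which is its Poincaré rank plus one. Our equations have one additional apparent singularity. The *type* of an equation is the list of orders of its other singular points. The *weight* of a type is the sum of these orders, each rounded up to an integer.

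There are two coalescence moves:

- *confluence*, $(r)(r')\to(r+r')$;
- *lowering*, $(r)\to(r-\frac12)$ for $r=2,3,4$.

The *coalescence diagram* consists of the moves that can be made starting from $(1)^4$ and keeping weight 4. The weight condition excludes only $(\frac32)^2\to(3)$, which leads to the type of Weber's equation and is also omitted in [OO].

As in [OO], an *isomonodromic deformation* is a compatible extension of the linear equation by a time equation with coefficients rational in $x$. The *eight types* of Painlevé equation are those of the standard list, labelled by the eight Dynkin diagrams $D_4^{(1)},\dots,D_8^{(1)},E_6^{(1)},E_7^{(1)},E_8^{(1)}$ [Sa]. The equations are written out in §4.

**Theorem** (Ohyama–Okumura [OO, Theorem 1]).

**(a)** *The coalescence diagram has exactly ten types and fourteen arrows.*

**(b)** *Each type has an isomonodromic deformation governed by the equation shown below. All values of the parameters of that equation occur.*

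| Type | Equation | Type | Equation |
|---|---|---|---|
| $(1)^4$ | P6 | $(\frac32)^2$ | P3($D_8$) |
| $(1)^2(2)$ | P5 | $(1)^2(\frac32)$ | deg-P5 |
| $(2)^2$ | P3($D_6$) | $(2)(\frac32)$ | P3($D_7$) |
| $(1)(3)$ | P4 | $(1)(\frac52)$ | P34 |
| $(4)$ | P2 | $(\frac72)$ | P1 |

**(c)** *Each arrow is realised by a simultaneous limit of the linear equation, its deformation equation and the Hamiltonian.*

**(d)** *P34 is birationally equivalent to P2, and deg-P5 to P3($D_6$). Thus the diagram yields the eight types P1, P2, P3($D_6$), P3($D_7$), P3($D_8$), P4, P5, P6. Each of P2 and P3($D_6$) has two types of isomonodromic deformation. The Flaschka–Newell pair for P2 is a double cover of the pair of type $(1)(\frac52)$.*

### Previous proofs

The classical part of the diagram is due to R. Fuchs, Garnier and Okamoto [Ok]. The types $D_7$ and $D_8$ are treated in [OKSO]. The proof in [OO] lists Lax pairs to be checked case by case. It then gives a separate singular substitution for each arrow, often with a gauge factor and a divergent correction to the Hamiltonian.

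Van der Put and Saito [PS] recover the ten families from moduli of monodromy data. They derive the equations family by family, largely by computer algebra. General Hamiltonian formulas for rank two connections, built from the local data at each pole, are given in [Ko, MOA].

The most economical earlier derivation of (b) that I know is that of Dereziński, Ishkhanyan and Latosiński [DIL]. They treat the scalar equations in a common framework. Its implementation uses two ansatzes, divided into five subcases according to where the time variable sits. They ask to what extent a uniform derivation from 2×2 systems is possible.

### What is new

The proof is new in two respects.

1. **One compatibility calculation replaces all the cases** (Lemma 1). It does not distinguish regular, irregular and ramified points, and it uses no local expansions. The time dependence is found by solving a linear equation.
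2. **One argument replaces the fourteen limit calculations** (§5). No terms diverge, so there are no cancellations to check. One only counts zeros of two polynomials.

The shape of the matrix $M$ below is the Jacobi–Mumford form [Mu]; compare also [Ko]. Encoding the singular points in a polynomial $\sigma$ follows [DIL]. For confluence viewed as a holomorphic unfolding, see [In]. The facts in (d) are due to Gambier [Ga], Gromak [Gr] and Kapaev–Hubert [KH], and I include short versions of the usual arguments. No result of these papers is used in the proof.

## 2. The Lax pair

A prime denotes $\partial_x$ and a dot denotes $d/d\tau$. A *scalar* is a holomorphic function of $\tau$ alone. We work locally in $\tau$.

Consider polynomials in $x$ with scalar coefficients,
$$\sigma=kx^3+\cdots\neq0,\qquad v=kx^2+\cdots,\qquad \mu=kx+\cdots,\qquad R\ \text{ of degree}\le4 .$$
The common coefficient $k$ may be zero. Put $D=\partial_\tau+v\partial_x$. For $G=G_4x^4+G_3x^3+\dots+G_0$, put
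$$G^\sharp=2G_4x^2+G_3x,\qquad \Lambda G=DG-2\mu G-\sigma G^\sharp .$$
We call $(\sigma,v,\mu,R)$ a *datum* if
$$D\sigma=(v'+\mu)\sigma\qquad\text{and}\qquad \Lambda R\ \text{ is a scalar multiple of }\sigma. \tag{1}$$

The $x^5$ coefficient of $\Lambda G$ is $(4k-2k-2k)G_4=0$. So $\Lambda G=0$ is a linear system of ordinary differential equations for $G_0,\dots,G_4$.

The first condition in (1) gives $\Lambda\sigma=(v'-\mu-kx)\sigma$, and $v'-\mu-kx$ is a scalar. Hence $\Lambda$ preserves scalar multiples of $\sigma$. It follows that, for given $\sigma,v,\mu$, the possible $R$ form a four-dimensional vector space modulo such multiples.

Let $y,p$ be scalars with $\sigma(y)\ne0$, and put $z=\sigma(y)p$. Define
$$F=R+h\sigma,\qquad\text{where the scalar $h$ is fixed by }F(y)=z^2 .$$
Note that $F$ depends only on $R$ modulo $\sigma$. Define the polynomials
$$N=\frac{F(x)-F(y)}{x-y},\qquad g=\frac{N(x)-N(y)}{x-y}+kz,\qquad 2f=\frac{v(x)-v(y)}{x-y}-\mu(x).$$
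Here $f$ is a scalar. Our Lax pair is
$$\sigma Y'=MY,\quad DY=BY,\qquad
M=\begin{pmatrix}z&x-y\\ N&-z\end{pmatrix},\quad
B=\begin{pmatrix}f&1\\ g&-f\end{pmatrix}. \tag{2}$$

**Lemma 1.** *For any datum, the pair (2) is compatible if and only if $\dot y=H_p$ and $\dot p=-H_y$, where*
$$H=\sigma(y)p^2+v(y)p-U(y),\qquad U=R/\sigma. \tag{3}$$

*Proof.* By the first condition in (1), compatibility means the vanishing of the traceless matrix
$$E=DM-\mu M-\sigma B'-[B,M].$$
The first row of $[B,M]$ is $\big(N-(x-y)g,\ \ 2f(x-y)-2z\big)$. The definitions of $f$ and $g$ therefore give
$$E_{12}=2z+v(y)-\dot y,\qquad E_{11}=\dot z-\mu(y)z-F'(y).$$
Thus $E_{12}=H_p-\dot y$. Suppose this vanishes. Evaluating at $x=y$, we have
$$\dot z=\sigma\dot p+(v'+\mu+2p\sigma')\sigma p,\qquad F'=\sigma\sigma'p^2+\sigma U'.$$
So $E_{11}=\sigma(y)(\dot p+H_y)$.

It remains to show that $E_{11}=E_{12}=0$ forces $E_{21}=0$. Polynomial division gives $g=F_4x^2+(F_3+2yF_4)x+\text{scalar}$, so
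$$(x-y)g'=F^\sharp(x)-F^\sharp(y).$$
Since $\operatorname{tr}M^2=2F$ and $\operatorname{tr}(M[B,M])=0$, we obtain
$$(x-y)E_{21}=\operatorname{tr}(ME)=DF-2\mu F-\sigma\cdot(x-y)g'=\Lambda F+F^\sharp(y)\,\sigma .$$
The right side is a scalar multiple of $\sigma$. The left side vanishes at $x=y$, where $\sigma$ does not. Hence both sides are zero. ∎

**The nonlinear equation.** For arbitrary functions $\sigma,v,U$ of $(y,\tau)$, the Hamiltonian (3) has Lagrangian $(\dot y-v)^2/(4\sigma)+U$. So Hamilton's equations are equivalent to
$$\ddot y=\frac{\sigma'}{2\sigma}\dot y^2+\frac{\sigma_\tau}{\sigma}\dot y+\sigma\left[\Big(\frac v\sigma\Big)_\tau+\Big(\frac{v^2}{2\sigma}+2U\Big)'\right], \tag{4}$$
with all coefficients evaluated at $x=y$.

**Changes of variables.** Let $x=\ell\tilde x+x_0$, with constants $\ell\ne0$ and $x_0$. Let $d\tau=\lambda\,d\tilde\tau$, with $\lambda$ a nonvanishing scalar. Put
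$$(\tilde\sigma,\tilde v,\tilde\mu,\tilde R)=\big(\lambda\sigma/\ell^2,\ \ \lambda v/\ell,\ \ \lambda\mu+\dot\lambda,\ \ \lambda^2R/\ell^2\big). \tag{5}$$
Then $\tilde D=\lambda D$ and $\tilde R^\sharp=\lambda^2R^\sharp+\text{scalar}$, so (5) is again a datum. Its Lax pair is (2) rewritten in the variables
$$\tilde y=(y-x_0)/\ell,\qquad \tilde p=\ell p,\qquad \tilde Y=\operatorname{diag}(\lambda^{-1/2},\lambda^{1/2})Y,$$
and its Hamiltonian is $\lambda H$.

## 3. The ten types

**Proof of (a).** For each $r\in\{2,\frac32\}$ there is a square of confluences
$$\begin{array}{ccc}
(1)^2(r)&\longrightarrow&(2)(r)\\
\downarrow&&\downarrow\\
(1)(r+1)&\longrightarrow&(r+2).
\end{array}$$
Four lowerings join the square $r=2$ to the square $r=\frac32$, forming a cube. Attach the two arrows $(1)^4\to(1)^2(2)$ and $(2)(\frac32)\to(\frac32)^2$. Every vertex is reached from $(1)^4$, and the only other move from any vertex is the excluded one. So there are $8+2=10$ types and $12+2=14$ arrows. ∎

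We next read off the type of a datum. Write $Y=(u,w)^T$ and eliminate $w=(\sigma u'-zu)/(x-y)$ from (2). This gives a pair of the form used in [OO]:
$$u''+\Big(\frac{\sigma'}\sigma-\frac1{x-y}\Big)u'+\Big(\frac{z}{(x-y)\sigma}-\frac h\sigma-\frac R{\sigma^2}\Big)u=0, \tag{6}$$
$$u_\tau=\Big(\frac{\sigma}{x-y}-v\Big)u'+\Big(f-\frac z{x-y}\Big)u .$$
The singularity $x=y$ is apparent, because (2) is regular there.

Regard $\sigma$ and $R$ as binary quartics, so that a polynomial of degree $n$ has a zero of multiplicity $4-n$ at $\infty$. The other singular points of (6) lie at the zeros of $\sigma$.

**Lemma 2.** *A simple zero of $\sigma$ has order $1$. A zero of multiplicity $m\ge2$ has order $m$ if $R$ does not vanish there, order $m-\frac12$ if $R$ has a simple zero there, and order at most $m-1$ otherwise.*

*Proof.* The coefficient of $u'$ has at most a simple pole. In the coefficient of $u$, the first two terms have poles of order at most $m$. The third has a pole of order $2m-\operatorname{ord}R$. The same counts hold at $\infty$, where passing to the coordinate $1/x$ multiplies the coefficient of $u$ by $x^4$. The claim follows because $m\le2m-2$ for $m\geq2$. ∎

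So, however $\sigma\ne0$ and $R$ are specialised, (6) has one of the ten types or has weight at most 3.

When $\sigma$ has four simple zeros, (6) is the general equation with these four regular singularities and an apparent singularity with exponents $0,2$. To see this, multiply $u$ by powers of the factors of $\sigma$ so that the exponents at each finite zero sum to zero. The equation then has the form (6), with $F=R+h\sigma$ an arbitrary quartic. The Frobenius condition for the absence of a logarithm at $y$ is $F(y)=z^2$.

## 4. The equations: proof of (b)

### The nine confluent types

Take $v=\mu=0$, and take $\sigma$ of degree at most 2 and independent of $\tau$. Up to adding a scalar to $U$, conditions (1) and equation (4) become
$$U_\tau=R^\sharp,\qquad\qquad \ddot y=\frac{\sigma'}{2\sigma}\dot y^2+2\sigma U'. \tag{7}$$
By (5) we may assume that $\sigma$ is one of the four polynomials in Table 1. In each row $U_\tau=R^\sharp$ is checked by reading off the top two coefficients of $R=\sigma U$. There are four free constants $a,b,c,d$, so the table gives all solutions modulo scalars.

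**Table 1.** In the first two rows, $t=e^\tau$.

| $\sigma$ | $2U$ | Type if $a\ne0$ | Type if $a=0\ne b$ |
|---|---|---|---|
| $x(x-1)$ | $at^2x(x-1)+btx+\frac cx+\frac d{x-1}$ | $(1)^2(2)$ | $(1)^2(\frac32)$ |
| $x^2$ | $at^2x^2+btx+\frac cx+\frac d{x^2}$ | $(r_0)(2)$ | $(r_0)(\frac32)$ |
| $x$ | $ax(x+\tau)^2+bx(x+\tau)+cx+\frac dx$ | $(1)(3)$ | $(1)(\frac52)$ |
| $\frac12$ | $a(x^4+\tau x^2)+b(4x^3+2\tau x)+cx^2+2dx$ | $(4)$ | $(\frac72)$ |

The types follow from Lemma 2. In row 2, $r_0=2$ if $d\neq0$, and $r_0=\frac32$ if $d=0\ne c$. We now write out the second equation of (7) for each row.

**Row 1.** Put $q=1-1/y$. This preserves the form $\sigma p^2-U$ of the Hamiltonian, with $\sigma$ replaced by $\sigma\cdot(dq/dy)^2=q(q-1)^2$ and
$$2U=\frac{at^2q}{(1-q)^2}+\frac{bt}{1-q}-cq+\frac dq+\text{const}.$$
Hence
$$\ddot q=\Big(\frac1{2q}+\frac1{q-1}\Big)\dot q^2+(q-1)^2\Big(\alpha q+\frac\beta q\Big)+\gamma tq+\delta t^2\frac{q(q+1)}{q-1},$$
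where $(\alpha,\beta,\gamma,\delta)=(-c,-d,b,-a)$. The dot is $t\,d/dt$, so this is the standard fifth equation. It is P5 when $\delta\ne0$ and deg-P5 when $\delta=0\ne\gamma$.

**Row 2.** Here (7) says $\frac{d^2}{d\tau^2}\log y=2yU'$. For $q=ty$ this becomes
$$\ddot q=\frac{\dot q^2}q+\frac14\Big(\alpha q^2+\gamma q^3+\beta t+\frac{\delta t^2}q\Big), \tag{8}$$
where $(\alpha,\beta,\gamma,\delta)=(4b,-4c,8a,-8d)$. This is the standard form P3′ of the third equation; the function $q/\sqrt t$ of $\sqrt t$ satisfies P3 itself. Exclude the cases $\alpha=\gamma=0$ and $\beta=\delta=0$. By definition, (8) then has type $D_6$, $D_7$ or $D_8$ according as none, one or both of $\gamma,\delta$ vanish. This is exactly the number of singular points of order $\frac32$.

**Row 3.** We get
$$\ddot y=\frac{\dot y^2}{2y}+ay(y+\tau)(3y+\tau)+by(2y+\tau)+cy-\frac dy .$$
The scaling (5) with $\lambda=\ell$ multiplies $a$ by $\ell^4$ and $b$ by $\ell^3$.

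If $a\ne0$, translate $\tau$ to make $b=0$, scale to $a=\frac18$, and put $\tau=2t$. With $(\alpha,\beta)=(-2c,-4d)$, the result is P4:
$$y_{tt}=\frac{y_t^2}{2y}+\frac32y^3+4ty^2+2(t^2-\alpha)y+\frac\beta y .$$
If $a=0\ne b$, translate $\tau$ to make $c=0$, scale to $b=1$, and put $\tau=-t$. With $\alpha=2d$, the result is P34:
$$y_{tt}=\frac{y_t^2}{2y}+2y^2-ty-\frac\alpha{2y}.$$

**Row 4.** We get
$$\ddot y=a(2y^3+\tau y)+b(6y^2+\tau)+cy+d .$$
The scaling (5) with $\lambda=\ell^2$ multiplies $a$ by $\ell^6$ and $b$ by $\ell^5$.

If $a\ne0$, translate $x$ to remove $b$, translate $\tau$ to remove $c$, and scale to $a=1$. This gives P2, $\ddot y=2y^3+\tau y+d$.

If $a=0\ne b$, translate $x$ to remove $c$, translate $\tau$ to remove $d$, and scale to $b=1$. This gives P1, $\ddot y=6y^2+\tau$.

### Four regular singularities

Take
$$\sigma=x(x-1)(x-t),\qquad v=x(x-1),\qquad \mu=x+t-1,\qquad \dot t=t(t-1). \tag{9}$$
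Since $Dv=v'v$ and $D(x-t)=(x-t)\mu$, the first condition in (1) holds. Moreover
$$\Lambda R/\sigma=DU+(x-t)U-R^\sharp .$$
This vanishes for $U=x$, where $R^\sharp=2x^2-(1+t)x$. It also vanishes for
$$U=\frac tx,\qquad\frac{t-1}{x-1},\qquad\frac{t(t-1)}{x-t},$$
since each of these has $R^\sharp=0$ and $DU=(t-x)U$. So the general solution modulo scalars is
$$2U=(\alpha-\tfrac12)x-\beta\frac tx-\gamma\frac{t-1}{x-1}-(\delta-\tfrac12)\frac{t(t-1)}{x-t}.$$
Substitute this into (4), using
$$\frac v\sigma=\frac1{x-t},\qquad \frac{v^2}\sigma=x+t-1+\frac{t(t-1)}{x-t},\qquad \frac d{d\tau}=t(t-1)\frac d{dt}.$$
The result is P6:
$$\begin{aligned}
y_{tt}={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)y_t^2-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)y_t\\
&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\Big[\alpha+\beta\frac t{y^2}+\gamma\frac{t-1}{(y-1)^2}+\delta\frac{t(t-1)}{(y-t)^2}\Big].
\end{aligned}$$
This proves (b). ∎

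**Remark.** The four rows of Table 1 give the four unified equations of [OO, Theorem 2], together with their unified linear problems. So that theorem is proved as well. The parameter values left out above are $a=b=0$ in any row and $c=d=0$ in row 2. There the equation for $y$, respectively $q$, is autonomous and is solved by quadrature.

## 5. The fourteen limits: proof of (c)

Fix an arrow, and take any datum $(\sigma,0,0,R)$ from Table 1 of its target type. It satisfies $\Lambda R=0$. For the type $(2)(\frac32)$ we place the point of order $\frac32$ at $\infty$. This loses nothing, because $q\mapsto t/q$ exchanges the two $D_7$ cases of (8).

Put $R^0=R|_{\tau=0}$. Perturb $\sigma$ and $R^0$ as in Table 2.

**Table 2.** Here $r=2$ or $\frac32$.

| Arrows | $\sigma_\varepsilon$ | $R^0_\varepsilon$ |
|---|---|---|
| $(1)^2(r)\to(2)(r)$ | $x(x-\varepsilon)$ | $R^0$ |
| $(1)^2(r)\to(1)(r+1)$ | $x(1-\varepsilon x)$ | $R^0$ |
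| $(2)(r)\to(r+2)$ | $\frac12(1-\varepsilon x)^2$ | $R^0$ |
| $(1)(r+1)\to(r+2)$ | $\frac12(1-\varepsilon x)$ | $R^0$ |
| the four lowerings in the cube | $\sigma$ | $R^0+\varepsilon x^4$ |
| $(2)(\frac32)\to(\frac32)^2$ | $x^2$ | $R^0+\varepsilon$ |
| $(1)^4\to(1)^2(2)$ | $x(x-1)(1-sx)$ | $R^0$ |

In all lines but the last, keep $v=\mu=0$. In the last line take
$$s=\frac{\varepsilon e^\tau}{1+\varepsilon e^\tau},\qquad v=-sx(x-1),\qquad \mu=-sx .$$
For $\varepsilon\ne0$ this is (9) with $t=1/s$, after the time change (5) with $\lambda=-1/t$. So the first condition in (1) holds in every line.

Let $R_\varepsilon$ solve the linear system $\Lambda_\varepsilon R_\varepsilon=0$ with initial value $R^0_\varepsilon$. The coefficients and the initial value are holomorphic at $\varepsilon=0$. Hence so is $R_\varepsilon$, and at $\varepsilon=0$ it equals $R$ by uniqueness. We thus have a holomorphic family of data through the given datum.

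For small $\varepsilon\ne0$, Lemma 2 shows that the type at $\tau=0$ is the source of the arrow. In the third line this uses $R^0(1/\varepsilon)\ne0$, which holds because $R^0$ is a nonzero polynomial. By §4, a change of variables (5) and the addition of a scalar to $U$ turn the datum into the normal form of that type. In particular, the type does not depend on $\tau$.

Finally, the coefficients of $M$, $B$ and $H$ are polynomials in $y$, $p$, $1/\sigma(y)$ and the coefficients of the datum. So the Lax pair and the Hamiltonian are holomorphic at $\varepsilon=0$ wherever $\sigma(y)\neq0$, and they converge to those of the target. Local solutions with fixed initial values converge too. ∎

**Example.** For P3($D_7$) $\to$ P1, take $R^0=x^3$ in the third line. The whole degeneration is
$$R_\varepsilon=x^3+\frac{e^{\varepsilon^2\tau/2}-1}{\varepsilon^2}\,x(1-\varepsilon x)^2\ \longrightarrow\ x^3+\frac{\tau x}2 .$$

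## 6. From ten to eight: proof of (d)

Suppose a Hamiltonian $K(y,q)$ has degree two in each variable. Then $\dot y=K_q$ has degree one in $q$, and $\dot q=-K_y$ has degree one in $y$. So the maps $(y,\dot y)\leftrightarrow(y,q)\leftrightarrow(q,\dot q)$ are birational, and the second-order equations for $y$ and $q$ are birationally equivalent. Both are given by (4), the second with coordinate $q$ and momentum $-y$.

**deg-P5 and P3($D_6$).** With $t=e^\tau$ and $b\ne0$, take
$$K=y(y-1)q^2+(\kappa y-\theta)q-\tfrac12bty=q^2y^2-\big(q^2-\kappa q+\tfrac12bt\big)y-\theta q .$$
Applying (4) to the first expression, $y$ satisfies the equation of row 1 with
$$a=0,\qquad c=-\tfrac12\theta^2,\qquad d=\tfrac12(\kappa-\theta)^2 .$$
This is the general deg-P5. Applying (4) to the second expression gives
$$\ddot q=\frac{\dot q^2}q+q^3+(2\theta-\kappa)q^2+\frac{(\kappa+1)bt}2-\frac{b^2t^2}{4q}.$$
This is (8) with parameters $(8\theta-4\kappa,\ 2b(\kappa+1),\ 4,\ -b^2)$. Up to scaling $q$, it is the general P3($D_6$).

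**P34 and P2.** Take $K=yq^2+\theta q-\frac12y(y+\tau)$, so that
$$\dot y=2yq+\theta,\qquad \dot q=y-q^2+\tfrac12\tau. \tag{10}$$
By (4), $y$ satisfies the equation of row 3 with $(a,b,c,d)=(0,1,0,\frac12\theta^2)$. Differentiating the second equation of (10) gives $\ddot q=2q^3-\tau q+\theta+\frac12$. In the time $t=-\tau$, these are P34 with parameter $\theta^2$ and P2 with parameter $\alpha=\theta+\frac12$.

So the ten equations of (b) fall into the eight listed types. P3($D_6$) arises from both $(2)^2$ and $(1)^2(\frac32)$, and P2 arises from both $(4)$ and $(1)(\frac52)$.

**The Flaschka–Newell pair.** For the P34 datum just used,
$$F=\tfrac12x^2(x+\tau)+hx+\tfrac14\theta^2,\qquad z=yq+\tfrac12\theta,\qquad f=0,\qquad g=\tfrac12(x+\tau)+y .$$
In the unknowns $(u,\,w-qu)$, the matrices $M$ and $B$ become
$$\begin{pmatrix}qx+\frac\theta2&x-y\\[2pt] \frac x2(x+y+\tau-2q^2)&-qx-\frac\theta2\end{pmatrix},\qquad
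\begin{pmatrix}q&1\\ \frac x2&-q\end{pmatrix}.$$
The lower left entries come from $\det M=-F$ and from $g-\dot q-q^2=x/2$.

Now put $x=2\zeta^2$, $t=-\tau$ and $\Psi=\big(\zeta^{1/2}u,\ \zeta^{-1/2}(w-qu)\big)^T$. By (10), $y=q^2+\frac t2-q_t$. We obtain
$$\Psi_\zeta=\begin{pmatrix}4q\zeta+\alpha/\zeta&4\zeta^2-2q^2-t+2q_t\\ 4\zeta^2-2q^2-t-2q_t&-4q\zeta-\alpha/\zeta\end{pmatrix}\Psi,\qquad
\Psi_t=-\begin{pmatrix}q&\zeta\\ \zeta&-q\end{pmatrix}\Psi .$$
This is the Flaschka–Newell pair [FN]. Conjugation by the constant matrix $\left(\begin{smallmatrix}1&-1\\-1&-1\end{smallmatrix}\right)$ gives exactly the form printed in [OO]. This completes the proof of the theorem. ∎
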